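\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Fslc}{\mathfrak{F}_{\mathrm{slc}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Finiteness of moduli of stable pairs of bounded volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the irreducible components of the moduli spaces of stable pairs of fixed
dimension, with coefficients in a DCC set and volume bounded from above, have only finitely
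many seminormalisations up to isomorphism. Examples show that this fails for connected
components, and that it fails without seminormalisation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A \emph{stable pair} is a complex projective semi log canonical pair $(X,\Delta)$ for which
$K_X+\Delta$ is an ample $\Q$-divisor. Write $\Fslc(n,d,I)$ for the set of stable pairs of
dimension $n$ and volume $(K_X+\Delta)^n=d$ whose coefficients lie in $I$. If $I$ satisfies
the DCC then this set is bounded, by the main theorem of Hacon, M\textsuperscript{c}Kernan
and Xu \cite[1.1]{HMX18}. It is then a constructible subset of a projective moduli space,
and we denote its closure by $M(n,d,I)$. In this paper we replace the fixed volume by an
upper bound:

\begin{theorem}\label{t_main}
Fix a positive integer $n$, a real number $v$ and a set $I\subset[0,1]$ satisfying the DCC.

There are a finite set $\mathcal W$ of smooth varieties and a finite set $\mathcal M$ of
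projective varieties such that, for every $d\leq v$,
\begin{enumerate}
\item $\Fslc(n,d,I)$ is the set of fibres of finitely many stable families whose bases
belong to $\mathcal W$, and
\item the seminormalisation of every irreducible component of $M(n,d,I)$ is isomorphic to
an element of $\mathcal M$.
\end{enumerate}
\end{theorem}

For a single value of $d$, part (1) is \cite[1.1]{HMX18}, which we use. The point is that
$\mathcal W$ and $\mathcal M$ do not depend on $d$, although in general infinitely many
volumes $d\leq v$ occur and the pairs themselves are unbounded. Seminormalisation is a
homeomorphism, so (2) leaves only finitely many possibilities for the topology of a
component, as well as for its normalisation.

We prove more. The isomorphisms in (2) are compatible with the objects being parametrised,
they can be made compatible with the way that components meet, and the hypotheses on the
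volume and the coefficients are only needed to get log birational boundedness.

\begin{theorem}\label{t_general}
Fix positive integers $n$ and $k$. Let $\mathfrak F$ be a set of stable pairs of dimension
$n$ whose normalisations are log birationally bounded. Consider all unions of at most $k$
irreducible components of a space $M(n,d,I)$, where $d$ and the DCC set $I$ are arbitrary,
such that a dense open subset of the union consists of elements of $\mathfrak F$.

These unions fall into finitely many classes with the following property. Any two unions in
the same class have isomorphic seminormalisations, and the isomorphism may be chosen so that
corresponding points represent pairs with birational underlying varieties and isomorphic
automorphism groups.
\end{theorem}

For example we can dispense with any condition on the coefficients. The \emph{log volume} of
a smooth variety is $\vol(Z,K_Z+\Sigma)$, where $Z$ is a compactification with simple normal
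crossings boundary $\Sigma$. If there are several components we take the sum.

\begin{corollary}\label{c_open}
Fix $n$ and $v$. Consider the irreducible components of all the spaces $M(n,d,I)$ whose
general member $(X,\Delta)$ is such that the smooth locus of $X\setminus\Supp\Delta$ has log
volume at most $v$.

Their seminormalisations fall into finitely many isomorphism classes.
\end{corollary}

The proof also gives a finiteness theorem for wall crossing.

\begin{theorem}\label{t_walls}
Let $(Y,B)\to W$ be a log smooth family, in the sense of \S\ref{s_notation}. Consider all
sequences $Y'\to Y$ of blow ups of strata, and all rational boundaries $\Gamma$ supported on
the total transform of $B$, such that $K_{Y'}+\Gamma$ is big over $W$ and $(Y',\Gamma)$ has
a log canonical model over $W$. Each of these models maps $W$ to a moduli space.

The closures of the images have finitely many seminormalisations, up to isomorphism.
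\end{theorem}

One would most like to say that the spaces $M(n,d,I)$ with $d\leq v$, or at least their
connected components, fall into finitely many isomorphism classes. This is false. Both of
the qualifications in part (2) of \eqref{t_main} are necessary:

\begin{theorem}\label{t_sharp}\leavevmode
\begin{enumerate}
\item There are a DCC set $I$ and a number $v$ such that the reduced irreducible components
of the spaces $M(1,d,I)$, $d\leq v$, fall into infinitely many isomorphism classes.
\item For every $n\geq 3$ there is a number $v$ such that the connected components of the
spaces $M(n,d,\emptyset)$, $d\leq v$, have arbitrarily many irreducible components.
\end{enumerate}
\end{theorem}

We do not know whether seminormalisation is necessary when $I$ is finite, nor whether the
phenomenon in (2) occurs for surfaces without boundary. Our proof gives no bound for the
size of $\mathcal M$.

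Moduli of stable surfaces were introduced by Koll\'ar and Shepherd-Barron \cite{KSB88}, and
Alexeev \cite{Alexeev94} proved their boundedness. The theory in all dimensions is presented
in \cite{Kollar23}. Birkar \cite{Birkar21} has extended \cite[1.1]{HMX18} to generalised
kawamata log terminal pairs and to certain polarised minimal models. In all of these results
the volume is fixed. If the volume is only bounded then the pairs are log birationally
bounded, and they are bounded provided their log discrepancies are bounded away from zero
\cite[1.3, 1.6]{HMX14}. The way that volumes accumulate is studied in \cite{AL19} and
\cite{Filipazzi20}.

The earlier results closest to ours are the wall crossing theorems of Hassett
\cite{Hassett03}, of Ascher, Bejleri, Inchiostro and Patakfalvi \cite{ABIP23}, and of Meng
and Zhuang \cite{MZ23}. There the coefficients of finitely many divisors on one family move
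in a polytope, and one gets finitely many moduli spaces. In \eqref{t_walls} the model $Y'$
varies too, so that infinitely many divisors are involved, and $K_{Y'}+\Gamma$ may approach
the boundary of the big cone.

We now outline the proof. It is helpful to keep in mind a variant of an example from
\cite[\S1]{HMX18}. Take $l\geq5$ general lines in $\mathbb P^2$, let $X$ be the weighted blow
up of one of the nodes with coprime weights $(a,b)$, and let $\Delta$ be the strict transform
of the lines. Then $(X,\Delta)$ is stable and
\[
(K_X+\Delta)^2=(l-3)^2-\frac1{ab}.
\]
These pairs have bounded volume, but they form an unbounded set. What they have in common is
that their log pluricanonical forms are regular on the complement $U$ of the lines. We call
a normal stable pair with this property a \emph{filling} of $U$. The name is suggested by
the theorem of J\o rgensen and Thurston that hyperbolic $3$-manifolds of bounded volume are
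Dehn fillings of finitely many manifolds.

Our starting point is the method of \cite[\S7]{HMX18}. Normal stable pairs of bounded volume
are fillings of the fibres of finitely many log smooth families, and a filling of one fibre
extends over the whole base. We check that the extension is unique, \eqref{p_deform}. In the
example, every choice of $(a,b)$ maps the space of configurations of lines to a moduli
space. So we have finitely many bases and infinitely many maps. We have to control which
points these maps identify, and how they behave at infinity.

An isomorphism between fillings of $U$ and $U'$ induces a birational map from $U$ to $U'$.
The logarithmic forms which are regular on both $U$ and $U'$ are the forms of a log smooth
pair of general type with \emph{reduced} boundary. Effective birationality for such pairs
bounds the graph of the map, whatever the fillings and their coefficients may be. Bounding
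graphs by means of pluricanonical forms is a classical idea, see \cite{Maehara83} and, for a
recent logarithmic version, \cite{BJR26}. Uniqueness of extensions then shows that the
isomorphism spreads over a whole stratum of the space of graphs, \eqref{p_isom}. We use this
twice: once to compare fibres, and once, in one dimension less, to deform the involution
that glues a semi log canonical pair.

At infinity, we compactify the base once and for all, in such a way that the unfilled family
extends to a stable family. A stable limit of fillings is then built from fillings of
components of the limit of the unfilled family. There are only countably many of these, so
by Zariski's main theorem all of our maps extend to the same compactification,
\eqref{p_limit}. These extensions are analogues of the reduction morphisms of \cite{ABIP23}
and \cite{MZ23}. Noetherian induction now shows that they define only finitely many
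equivalence relations, \eqref{t_equaliser}, and the equivalence relation determines the
seminormalisation of the image. We never take a limit of a sequence of boundaries, and so we
have no need of abundance.

\section{Preliminaries}

\subsection{Notation and conventions}\label{s_notation}

Our terminology is that of \cite{KM98} and \cite{Kollar23}. The ground field is $\C$.
Varieties are irreducible and quasi-projective, but the scheme underlying a pair need only
be reduced and of pure dimension. In particular a normal pair may be disconnected. A
birational map is bijective on irreducible components, and big means big on every component.
All boundaries have rational coefficients. The log discrepancy of a divisor $E$ is denoted
$a(E,X,\Delta)$. Subscripts denote fibres and base changes.

Let $(X,\Delta)$ be a normal pair. We regard sections of $m(K_X+\Delta)$ as rational
$m$-canonical forms, and we call them the \emph{forms of $(X,\Delta)$}. Here $m$ is always
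even and sufficiently divisible. If a set of forms generates $m(K_X+\Delta)$, then the least
order of one of them along a divisor $E$ over $X$ is $m(a(E,X,\Delta)-1)$.

A \emph{log smooth family} $(Y,B)\to W$ is a projective morphism to a smooth variety,
together with a reduced simple normal crossings divisor $B$, such that every connected
component of $Y$ and every stratum of $B$ is smooth over $W$ with irreducible fibres. The
last condition can always be arranged by a finite \'etale base change. We get a new log
smooth family if we pull back to a smooth variety, or if we blow up a stratum and take the
reduced total transform of $B$.

As $\C$ is uncountable, every cover of a constructible set by countably many constructible
subsets has a finite subcover.

\subsection{Stable families}

\begin{theorem}\label{t_kollar}\leavevmode
\begin{enumerate}
\item Let $\pi\colon(X,\Delta)\to W$ be a projective morphism to a smooth variety, with
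$K_X+\Delta$ ample over $W$. It is a stable family if and only if, locally on $W$, the pair
$(X,\Delta+\pi^*H)$ is semi log canonical for every simple normal crossings divisor $H$.
\item Fix $n$, $d$ and $N$. The stable pairs of dimension $n$ and volume $d$ with $N\Delta$
integral are the points of a proper Deligne--Mumford stack, whose coarse moduli space is
projective. Morphisms from a reduced scheme to this stack correspond to stable families of
such pairs.
\item If $X$ and $X'$ are stable families of pairs over $T$, then $\Isom_T(X,X')$ is finite
and unramified over $T$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) is \cite[4.54, 4.55]{Kollar23}. (2) is the case of a single coefficient $1/N$ in
\cite[8.2]{Kollar23}; it rests on \cite{HMX18}, \cite{Fujino18} and \cite{KP17}. (3) follows
from (2).
\end{proof}

By a \emph{moduli space} we mean one of the coarse spaces in (2). By (3), the locus where the
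fibres of two stable families are isomorphic is closed, and two isomorphisms over a
connected base which agree on one fibre are equal. The stack in (2) has a finite cover by a
scheme \cite[16.6]{LMB00}. So if $f$ is a morphism from a variety $T$ to a moduli space,
there is a proper surjection $T'\to T$ from a smooth variety on which $f$ comes from a
stable family.

The coefficients of the fibres of a stable family are constant on a dense open subset of the
base. If $I$ satisfies the DCC then by \cite[1.1]{HMX18} the elements of $\Fslc(n,d,I)$ have
a least common denominator $N$. Thus they form a constructible subset of a moduli space, and
$M(n,d,I)$ is its closure, with the reduced structure.

\subsection{Gluing}

Let $(X,\Delta)$ be semi log canonical. Its \emph{normalisation} is the log canonical pair
$(\bar X,\bar\Delta)$, where $K_{\bar X}+\bar\Delta$ is the pullback of $K_X+\Delta$. Thus
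$\bar\Delta$ contains the conductor $D$ with coefficient one. The normalisation $D^\nu$ of
$D$ carries the different $\Theta$, defined by
$(K_{\bar X}+\bar\Delta)|_{D^\nu}=K_{D^\nu}+\Theta$, and an involution $\tau$ of
$(D^\nu,\Theta)$ which is not the identity on any component.

\begin{theorem}[{\cite[5.3, 5.13]{Kollar13}}]\label{t_glue}
Let $W$ be a variety. Normalisation is an equivalence between semi log canonical pairs
$(X,\Delta)$, projective over $W$ with $K_X+\Delta$ ample over $W$, and data
$(\bar X,\bar\Delta,D,\tau)$ as above, projective over $W$ with $K_{\bar X}+\bar\Delta$
ample over $W$.
\end{theorem}

If $W$ is smooth then, by part (1) of \eqref{t_kollar}, $(X,\Delta)\to W$ is a stable family
if and only if $(\bar X,\bar\Delta)\to W$ is a stable family.

\subsection{Birational boundedness and deformation invariance}

A set of normal projective pairs is \emph{log birationally bounded} if there are finitely
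many log smooth families $(Y,B)\to W$ such that every $(X,\Delta)$ in the set is birational
to a fibre $Y_w$, in such a way that $B_w$ contains the strict transform of $\Delta$ and all
the divisors on $Y_w$ which are exceptional over $X$. By resolution and Noetherian induction
this agrees with the usual definition.

\begin{theorem}\label{t_birational}
Fix $n$ and a DCC set $I$. Consider the irreducible projective log canonical pairs
$(X,\Delta)$ of dimension $n$, with coefficients in $I$ and $K_X+\Delta$ big.
\begin{enumerate}
\item There is an integer $r$ such that $|\lfloor r(K_X+\Delta)\rfloor|$ always defines a
birational map. In particular the volume is at least $r^{-n}$.
\item For every $v$, the pairs of volume at most $v$ are log birationally bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) is \cite[1.3]{HMX14}. (2) follows from (1) and \cite[2.3.4, 3.1]{HMX13}, as in the proof
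of \cite[7.2]{HMX18}.
\end{proof}

Part (2) also holds for disconnected pairs, since (1) bounds the number of components.

\begin{theorem}[{\cite[1.2, 1.4, 2.9.1]{HMX18}}]\label{t_invariance}
Let $\pi\colon(Y,B)\to W$ be a log smooth family and let $0\leq\Gamma\leq B$. Suppose that
one fibre $(Y_u,\Gamma_u)$ is of general type and has a log canonical model.

Then so does every fibre, and $(Y,\Gamma)$ has a log canonical model over $W$. If $m\Gamma$
is integral then $\pi_*\mathcal O_Y(m(K_Y+\Gamma))$ is locally free and commutes with base
change. In particular the fibres of the log canonical model are the log canonical models of
the fibres.
\end{theorem}

\subsection{Fillings}

\begin{definition}\label{d_filling}
Let $U$ be a smooth quasi-projective scheme of pure dimension. A \textbf{filling} of $U$ is
a normal stable pair $(X,\Delta)$, with a birational map $U\dasharrow X$, such that
$a(E,X,\Delta)\geq1$ for every prime divisor $E$ on $U$. A filling of a log smooth pair
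$(Y,B)$ is a filling of $Y\setminus B$.

Let $(Y,B)\to W$ be a log smooth family. A \textbf{filling over $W$} is a log canonical pair
$(X,\Delta)$, projective over $W$ with $K_X+\Delta$ ample over $W$, with a birational map
$Y\dasharrow X$ over $W$, such that $a(E,X,\Delta)\geq1$ for every prime divisor $E$ on
$Y\setminus B$.

Two fillings are \textbf{equal} if the induced birational map between them is an isomorphism
of pairs.
\end{definition}

The condition on log discrepancies says that the forms of $(X,\Delta)$ are regular on $U$.
It is enough to check this for a set of forms that generates $m(K_X+\Delta)$. The elements
of a log birationally bounded set of normal stable pairs are fillings of fibres of finitely
many log smooth families.

\begin{lemma}\label{l_compare}
Let $(X,\Delta)$ and $(Y,B)$ be log canonical pairs which are projective and birational over
a variety $W$. Suppose that $K_X+\Delta$ is ample over $W$ and that
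\[
a(E,X,\Delta)\geq a(E,Y,B)
\]
for every prime divisor $E$ on $Y$.

Then this inequality holds for every divisor $E$ over $Y$. It is strict if $E$ is a divisor
on $X$ which is exceptional over $Y$. In particular no component of $\lfloor\Delta\rfloor$
is exceptional over $Y$.
\end{lemma}
\begin{proof}
Let $p\colon Z\to X$ and $q\colon Z\to Y$ be a common resolution and put
\[
F=q^*(K_Y+B)-p^*(K_X+\Delta).
\]
The coefficient of $E$ in $F$ is $a(E,X,\Delta)-a(E,Y,B)$. As $q_*F\geq0$ and $-F$ is nef
over $Y$, the negativity lemma gives $F\geq0$. Suppose that $E$ is exceptional for $q$ but
not for $p$. A general point of $E$ lies on a curve which is contracted by $q$ and not by
$p$. As $F$ is negative on this curve, $E$ is a component of $F$.
\end{proof}

The next lemma is a form of the reduction used in \cite[\S7]{HMX18}.

\begin{lemma}\label{l_toroidal}
Let $(Y,B)\to W$ be a log smooth family and let $(X,\Delta)$ be a filling over $W$.

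There are a sequence $(Y',B')\to(Y,B)$ of blow ups of strata and a divisor
$0\leq\Gamma\leq B'$ such that $(X,\Delta)$ is the log canonical model of $(Y',\Gamma)$ over
$W$. We may use the same $Y'$ for any finite set of fillings. In particular there are only
countably many fillings.
\end{lemma}
\begin{proof}
Let $E$ be a divisor on $X$ which is exceptional over $Y$. By \eqref{l_compare},
$a(E,Y,B)<1$. This number is a non-negative integer, so it is zero. The centre of $E$ is
therefore a stratum, and this remains true when we blow it up. After finitely many such blow
ups $E$ is a divisor \cite[2.45]{KM98}. So we may choose $Y'$ such that $Y'\dasharrow X$ is
a birational contraction.

Give a prime divisor $E$ on $Y'$ the coefficient $\max\{0,1-a(E,X,\Delta)\}$ in $\Gamma$.
Then $\Gamma\leq B'$ and the pushforward of $\Gamma$ is $\Delta$. By \eqref{l_compare},
applied to $(Y',\Gamma)$, the map $Y'\dasharrow X$ is $(K_{Y'}+\Gamma)$-non-positive. Hence
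it is the log canonical model.
\end{proof}

\section{Fillings in families}

\begin{proposition}\label{p_deform}
Let $(Y,B)\to W$ be a log smooth family, let $(X,\Delta)$ be a filling over $W$ and let
$w\in W$.
\begin{enumerate}
\item $(X,\Delta)\to W$ is a stable family. Restriction is a bijection, preserving
coefficients, between the components of $\Delta$ and those of $\Delta_w$.
\item $X\dasharrow Y$ is an isomorphism at the generic points of $X_w$ and of
$\lfloor\Delta_w\rfloor$, and it makes $(X_w,\Delta_w)$ a filling of $(Y_w,B_w)$.
\item If $G\to W$ is a morphism from a smooth variety then $(X_G,\Delta_G)$ is a filling
over $G$.
\item Every filling of $(Y_w,B_w)$ is the fibre of a unique filling over $W$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose $(Y',\Gamma)$ as in \eqref{l_toroidal} and let $\psi\colon Y'\dasharrow X$ be the log
canonical model. A general fibre of $(Y',\Gamma)$ has a log canonical model, so
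\eqref{t_invariance} applies. This gives (3). If we add to $\Gamma$ the pullback of a simple
normal crossings divisor on $W$, we get a log canonical pair with the same log canonical
model. Hence $(X,\Delta)\to W$ is a stable family, by \eqref{t_kollar}.

Let $\xi$ be a point of codimension at most one in $X_w$. As $X_w$ is the log canonical
model of $(Y'_w,\Gamma_w)$, there is a point $\xi'$ of $Y'_w$ at which $\psi_w$ is a local
isomorphism onto a neighbourhood of $\xi$, and $\xi'$ is not in the base locus of
$|m(K_{Y'_w}+\Gamma_w)|$. All sections lift from the fibre, so $\psi$ is a morphism at
$\xi'$ and it restricts to $\psi_w$. Both $Y'$ and $X$ are flat over $W$, so $\psi$ is
\'etale at $\xi'$. Being birational, it is a local isomorphism there.

It follows that $\Delta_w=\psi_{w*}\Gamma_w$. Every component of $\Delta$ dominates $W$, so
it meets $X_w$ in a non-zero divisor. This divisor is the transform of the fibre of a
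component of $\Gamma$, which is irreducible. This proves (1). By \eqref{l_compare} the
components of $\lfloor\Delta\rfloor$ come from components of $B$. As $Y'\to Y$ is an
isomorphism over the generic points of $Y_w$ and of $B_w$, we get (2).

We turn to (4). By \eqref{l_toroidal}, a filling of $(Y_w,B_w)$ is the log canonical model
of a pair $(Y'_w,\Gamma_w)$. The strata of $B$ have irreducible fibres, so this pair is the
fibre of a pair $(Y',\Gamma)$ obtained by blowing up strata of $B$. By
\eqref{t_invariance}, $(Y',\Gamma)$ has a log canonical model over $W$, and this is a
filling with the given fibre.

Suppose that two fillings over $W$ have the same fibre $(X_w,\Delta_w)$. Write them as the
log canonical models of $(Y',\Gamma_1)$ and $(Y',\Gamma_2)$, and let
$\Gamma_0=\Gamma_1\wedge\Gamma_2$ be the coefficientwise minimum. For $i=1,2$ the divisor
$\Gamma_{i,w}$ pushes forward to $\Delta_w$, and its coefficient along any prime divisor $E$
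is at least $1-a(E,X_w,\Delta_w)$. So the same holds for $i=0$, and $(X_w,\Delta_w)$ is also
the log canonical model of $(Y'_w,\Gamma_{0,w})$. By \eqref{t_invariance} the direct images
$\mathcal E_i$ of $m(K_{Y'}+\Gamma_i)$, $i=0,1,2$, are vector bundles of the same rank, and
the inclusions $\mathcal E_0\subset\mathcal E_i$ are injective on every fibre. Hence
$\mathcal E_1=\mathcal E_0=\mathcal E_2$, and the two fillings are equal.
\end{proof}

\begin{lemma}\label{l_adjunction}
Let $(\bar X,\bar\Delta)$ be a filling over $W$ of a log smooth family $(Y,B)$, and let $D$
be a sum of components of $\lfloor\bar\Delta\rfloor$. Let $S$ be the disjoint union of the
corresponding components of $B$, and let $B_S$ be the divisor cut out on each of them by the
other components of $B$.
\begin{enumerate}
\item $(D^\nu,\Theta)$ is a filling of $(S,B_S)$ over $W$. Its fibre over $w$ is the
normalisation of $D_w$, with its different. Its formation commutes with base change to a
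smooth variety.
\item If a stable family $(X,\Delta)\to W$ is glued from $(\bar X,\bar\Delta,D,\tau)$, then
$(X_w,\Delta_w)$ is glued from $(\bar X_w,\bar\Delta_w,D_w,\tau_w)$, for every $w\in W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $W$ is affine. By adjunction $(D^\nu,\Theta)$ is log canonical, and
$m(K_{D^\nu}+\Theta)$ is ample and is generated by residues of forms of
$(\bar X,\bar\Delta)$. These are forms of $(Y,B)$, so their residues are regular on
$S\setminus B_S$. Thus $(D^\nu,\Theta)$ is a filling. By \eqref{p_deform} its fibre is
normal, and it maps finitely and birationally onto $D_w$. Taking residues commutes with
restriction to a fibre, so $\Theta_w$ is the different. The same argument applies to a base
change. This is (1).

The finite morphism $\bar X_w\to X_w$ is an isomorphism away from $D_w$, and $\bar X_w$ is
normal. So it is the normalisation. By part (3) of \eqref{t_kollar}, $\tau_w$ is not the
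identity on any component. Hence a general point $x$ of a component of $D_w$ has the same
image in $X_w$ as the distinct point $\tau_w(x)$. As $X_w$ has only nodes in codimension
one, its conductor is $D_w$ and its involution is $\tau_w$.
\end{proof}

\section{Isomorphisms in families}

\begin{proposition}\label{p_isom}
Let $(Y,B)$ and $(Y',B')$ be log smooth families over $W$.

There are finitely many morphisms $G_j\to W$ from smooth varieties, and birational maps
$\gamma_j\colon Y_{G_j}\dasharrow Y'_{G_j}$ over $G_j$, with the following property. Let
$(X,\Delta)$ and $(X',\Delta')$ be any fillings over $W$ of the two families, and let $\phi$
be an isomorphism between their fibres over a point $w$. Then, for some $j$ and some
$g\in G_j$ lying over $w$, the map $\gamma_j$ induces an isomorphism of pairs
$X_{G_j}\to X'_{G_j}$ whose fibre over $g$ is $\phi$.
\end{proposition}
\begin{proof}
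Let $n$ be the dimension of the fibres. We first show that the graphs of the birational maps
$Y_w\dasharrow Y'_w$ induced by all possible $\phi$ have bounded degree. For this we may
assume that $n>0$ and that the fibres are irreducible.

Let $Z$ be a common log resolution of $(Y_w,B_w)$ and $(Y'_w,B'_w)$. Let $\Sigma$ be the sum
of the prime divisors on $Z$ which have log discrepancy zero with respect to both pairs. Any
other prime divisor $E$ on $Z$ has log discrepancy at least one with respect to one of the
two pairs, so $a(E,X_w,\Delta_w)\geq1$ by \eqref{l_compare}. Hence every form of
$(X_w,\Delta_w)$ is a form of $(Z,\Sigma)$, and $K_Z+\Sigma$ is big. As $\Sigma$ is reduced,
\eqref{t_birational} gives an integer $r$, depending only on $n$, such that
$|r(K_Z+\Sigma)|$ is birational. Let $L$ be its moving part, on a higher model where it is
free.

Fix relatively very ample divisors $A$ on $Y$ and $A'$ on $Y'$ such that $A-K_Y-B$ and
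$A'-K_{Y'}-B'$ are ample over $W$. We use the same letters for their pullbacks. Sections of
$r(K_Z+\Sigma)$ are sections of both $r(K_{Y_w}+B_w)$ and $r(K_{Y'_w}+B'_w)$, so $rA-L$ and
$rA'-L$ are pseudo-effective. In particular
\[
A\cdot L^{n-1}\leq r^{n-1}A^n,\qquad\text{while}\qquad L^n\geq1.
\]
By Siu's inequality \cite[2.2.15]{Lazarsfeld04}, $cL-A$ is big for $c=nr^{n-1}A^n+1$.
Therefore $crA'-A$ is big and
\[
(A+A')^n\leq(cr+1)^n(A')^n.
\]
This bounds the degree of the graph.

The graphs of birational maps $Y_w\dasharrow Y'_w$ of at most this degree form a
constructible subset of a relative Chow variety of finite type. We resolve the generic graph
and apply Noetherian induction. We obtain finitely many $G_j\to W$, each with a log smooth
family $(Z_j,\Sigma_j)\to G_j$ and morphisms
\[
p\colon Z_j\to Y_{G_j}\qquad\text{and}\qquad p'\colon Z_j\to Y'_{G_j}
\]
which are birational on every fibre, such that $\Sigma_j$ contains the inverse images of $B$
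and $B'$, and every one of our maps is $p'_g\circ p_g^{-1}$ for some $j$ and some
$g\in G_j$. Put $\gamma_j=p'\circ p^{-1}$.

Given $\phi$, choose $j$ and $g$ accordingly. The forms of $X_{G_j}$ and of $X'_{G_j}$ are
regular on $Z_j\setminus\Sigma_j$, so both are fillings of $(Z_j,\Sigma_j)$ over $G_j$. Their
fibres over $g$ are equal as fillings, since the induced map is $\phi$. By part (4) of
\eqref{p_deform} they are equal over $G_j$.
\end{proof}

\begin{proposition}\label{p_families}
Let $\mathfrak F$ be a set of stable pairs whose normalisations are log birationally
bounded.

There are finitely many log smooth families $(Y,B)\to W$ such that every element of
$\mathfrak F$ is a fibre of a stable family, over one of the varieties $W$, whose
normalisation is a filling of $(Y,B)$ over $W$. There are only countably many such stable
families, and all the fibres of any one of them have the same volume and the same
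coefficients.
\end{proposition}
\begin{proof}
Suppose that an element of $\mathfrak F$ is glued from
$(\bar X_0,\bar\Delta_0,D_0,\tau_0)$. By assumption $(\bar X_0,\bar\Delta_0)$ is a filling
of a fibre of one of finitely many log smooth families $(Y,B)\to W$. By \eqref{p_deform} it
extends to a filling $(\bar X,\bar\Delta)$ over $W$, and $D_0$ extends to a divisor $D$. By
\eqref{l_adjunction}, $(D^\nu,\Theta)$ is a filling of one of finitely many log smooth
families $(S,B_S)$.

Apply \eqref{p_isom} to two copies of $(S,B_S)$. We get a finite set of morphisms
$G_j\to W$, independent of our element of $\mathfrak F$, such that $\tau_0$ extends to an
automorphism $\tau$ of the pullback of $(D^\nu,\Theta)$ to some $G_j$. As $\tau^2$ is the
identity on one fibre, $\tau$ is an involution. By \eqref{t_glue} we may glue
$\bar X_{G_j}$ along $\tau$. The result is a stable family over $G_j$, and by
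\eqref{l_adjunction} our pair is one of its fibres. So the families
$(Y_{G_j},B_{G_j})\to G_j$ have the required property.

Each of these families has countably many fillings, and each filling can be glued in only
finitely many ways. The volume is constant in a stable family, and the coefficients are
constant by \eqref{p_deform} and \eqref{l_adjunction}.
\end{proof}

\section{Stable limits}

\begin{definition}\label{d_controlled}
Let $T$ be a reduced quasi-projective scheme and let $U\to T$ be a smooth quasi-projective
morphism of pure relative dimension. A morphism $f$ from $T$ to a moduli space is
\textbf{controlled by $U$} if, for every closed point $t\in T$, the normalisation of the pair
$f(t)$ is isomorphic to a filling of a union of connected components of $U_t$.
\end{definition}

\begin{lemma}\label{l_curve}
Let $(X,\Delta)$ and $(Y,B)$ be stable families over a smooth affine curve $C$, and let
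$0\in C$. Suppose that $X$ and $Y$ are normal and birational over $C$, and that over
$C\setminus\{0\}$ every form of $(X,\Delta)$ is a form of $(Y,B)$.
\begin{enumerate}
\item The forms of $(X,\Delta+X_0)$ are exactly those forms of $(Y,B+Y_0)$ which are forms
of $(X,\Delta)$ over $C\setminus\{0\}$.
\item The normalisation of $(X_0,\Delta_0)$ is a filling of a union of components of the
smooth locus of $Y_0\setminus\Supp B_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The pairs $(X,\Delta+X_0)$ and $(Y,B+Y_0)$ are log canonical. They satisfy the hypothesis of
\eqref{l_compare}, since the components of $Y_0$ have log discrepancy zero for the second
pair. Hence every form of the first pair is a form of the second. Conversely, a form of the
second pair has at most a logarithmic pole along any divisor, and in particular along the
components of $X_0$. This is (1).

By \eqref{l_compare} every component of $X_0$ is the transform of a component of $Y_0$. A
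multiple of the log canonical divisor of the normalisation of $(X_0,\Delta_0)$ is generated
by residues of forms of $(X,\Delta+X_0)$. These are residues of forms of $(Y,B+Y_0)$, so
they are regular on the smooth locus of $Y_0\setminus\Supp B_0$.
\end{proof}

\begin{proposition}\label{p_limit}
Let $(Y,B)\to W$ be a log smooth family.

There are a normal projective variety $T$, a dominant rational map $T\dasharrow W$ and a
smooth quasi-projective morphism $U\to T$ with the following property. For every stable
family over $W$ whose normalisation is a filling of $(Y,B)$, the induced rational map from
$T$ to the moduli space is a morphism, and it is controlled by $U$.
\end{proposition}
\begin{proof}
A filling remains a filling if we shrink $W$ or enlarge $B$. So, adding a general
sufficiently ample divisor to $B$ and replacing $W$ by an \'etale cover of an open subset, we
may assume that $K_Y+B$ is ample over $W$. Then $(Y,B)\to W$ is itself a stable family. Its
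moduli stack has a finite cover by a projective scheme. Hence there are a normal projective
variety $T$, a dominant morphism to $W$ from an open subset $T_0\subset T$, and a stable
family $(\mathcal Y,\mathcal B)\to T$ extending the pullback of $(Y,B)$ to $T_0$. Let $U$ be
the open subset of $\mathcal Y\setminus\Supp\mathcal B$ where the morphism to $T$ is smooth.

Let $X\to W$ be a stable family whose normalisation is a filling, let $M$ be its moduli
space, and let $\Lambda\subset T\times M$ be the closure of the graph of $T_0\to M$. Pick
$(t,x)\in\Lambda$. We may find a smooth affine pointed curve $(C,0)$ and a morphism
$C\to\Lambda$, sending $0$ to $(t,x)$ and $C\setminus\{0\}$ into the graph, such that the
pullback of $X$ extends to a stable family $X_C\to C$. Its central fibre is the pair $x$.

The total space $\mathcal Y_C$ is normal, since it is semi log canonical, its general fibre
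is smooth and its central fibre is reduced. The normalisation of $X_C$ is a stable family.
Over $C\setminus\{0\}$ it is a filling of $(\mathcal Y_C,\mathcal B_C)$, by
\eqref{p_deform}, and its central fibre has the same normalisation as $x$. So
\eqref{l_curve} shows that the normalisation of $x$ is a filling of a union of components of
$U_t$.

For fixed $t$ there are only countably many such fillings, by \eqref{l_toroidal}, and each
can be glued in finitely many ways. So the fibres of $\Lambda\to T$ are countable, and hence
finite. As $T$ is normal and $\Lambda\to T$ is projective and birational, it is an
isomorphism.
\end{proof}

\section{Finiteness of moduli}

\begin{theorem}\label{t_equaliser}
Fix $U\to T$ as in \eqref{d_controlled}, and let $f$ and $f'$ range over all morphisms from
$T$ to moduli spaces which are controlled by $U$.
\begin{enumerate}
\item There are only finitely many subsets of $T$ of the form
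\[
E(f,f')=\{\,t\in T\mid\text{the pairs $f(t)$ and $f'(t)$ are isomorphic}\,\}.
\]
\item The morphisms $f$ fall into finitely many classes such that, if $f$ and $f'$ are in
the same class, then for every $t\in T$ the pairs $f(t)$ and $f'(t)$ have birational
underlying varieties and isomorphic automorphism groups.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $T$ is irreducible. By Noetherian induction it is enough to prove both
statements on a dense open subset. So we are free to replace $T$ by any variety which
dominates it, provided the choice depends only on $U$. Thus we may assume that
$U=Y\setminus B$ for a log smooth family $(Y,B)\to T$. Apply \eqref{p_isom} to every pair of
unions of connected components of $Y$. Shrinking $T$, we may assume that all the resulting
morphisms $G_j\to T$ are smooth.

Now fix $f$ and $f'$. Choose a proper surjection $T'\to T$ from a smooth variety on which
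they come from stable families $X$ and $X'$. The normalisation $\bar X\to T'$ is a stable
family, and its general fibre is the normalisation of the fibre of $X$. As $f$ is controlled
by $U$, part (4) of \eqref{p_deform} shows that every general fibre of $\bar X$ is isomorphic
to the corresponding fibre of one of the countably many fillings over $T$ of unions of
components of $Y$. The locus in $T'$ where a given filling works is closed. So one filling
$V\to T$ works at every point of $T'$. Replacing $T'$ by a resolution of a dominating
component of $\Isom_{T'}(\bar X,V_{T'})$, we may assume that the normalisation of $X$ is
$V_{T'}$. In the same way we may assume that the normalisation of $X'$ is $V'_{T'}$, for a
filling $V'$ over $T$.

We claim that $\Isom_{T'}(X,X')$ is \'etale over $T'$. Let $\phi$ be an isomorphism between
the fibres of $X$ and $X'$ over a point $t'$, and let $t\in T$ be the image of $t'$. By
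\eqref{l_adjunction}, $\phi$ lifts to an isomorphism $V_t\to V'_t$. By \eqref{p_isom} this is
the fibre, over a point $g$, of an isomorphism $V_{G_j}\to V'_{G_j}$. Let $G$ be the
connected component of $G_j\times_TT'$ containing $(g,t')$. It is smooth over $T'$, and we
have an isomorphism
\[
\Phi\colon V_G\longrightarrow V'_G
\]
between the normalisations of $X_G$ and $X'_G$.

On the fibre over $(g,t')$, the map $\Phi$ matches the two conductors and the two
involutions. It therefore matches the conductors over all of $G$, by part (1) of
\eqref{p_deform}. The normalised conductors are stable families over $G$, so $\Phi$ also
matches the involutions, by part (3) of \eqref{t_kollar}. By \eqref{t_glue}, $\Phi$ descends
to an isomorphism $X_G\to X'_G$ extending $\phi$. As $G\to T'$ is smooth, the unramified
morphism $\Isom_{T'}(X,X')\to T'$ has an \'etale local section through $\phi$. This proves
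the claim.

Since $\Isom_{T'}(X,X')$ is finite and \'etale over $T'$, the set $E(f,f')$ is either empty
or the whole of $T$. This proves (1).

For every $t$, the variety underlying $f(t)$ is birational to $V_t$, and so to the fibre of
a union of components of $Y$ which does not depend on $t$. There are finitely many such
unions. The claim, applied with $X'=X$, shows that the isomorphism class of $\Aut f(t)$ does
not depend on $t$. Finally, $\Aut f(t)$ is a subgroup of the finite group $\Aut V_t$. By
\eqref{p_isom} every element of $\Aut V_t$ is induced by some $\gamma_j$ at a point of the
fibre of $G_j$ over $t$, and the induced automorphism is constant on connected components of
this fibre. So the order of $\Aut f(t)$ is at most the number of connected components of a
fibre of $\coprod G_j\to T$, which is bounded independently of $f$. This proves (2).
\end{proof}

\begin{lemma}\label{l_images}
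Fix $U\to T$ as in \eqref{d_controlled}, with $T$ projective.

The images $f(T)$ of the morphisms controlled by $U$ fall into finitely many classes with
the property stated in \eqref{t_general}.
\end{lemma}
\begin{proof}
Let $p_1$ and $p_2$ be the projections of $T\times T$. The morphisms $f\circ p_1$ and
$f\circ p_2$ are both controlled by the disjoint union of $p_1^*U$ and $p_2^*U$. By part (1)
of \eqref{t_equaliser} there are only finitely many possibilities for the equivalence
relation
\[
R_f=\{\,(t_1,t_2)\in T\times T\mid f(t_1)=f(t_2)\,\}.
\]
Suppose that $R_f=R_{f'}$ and that $f$ and $f'$ lie in the same class in part (2) of
\eqref{t_equaliser}. The image of $T$ in $f(T)\times f'(T)$ is projective and it maps
bijectively onto both factors. In characteristic zero a finite bijective morphism of reduced
schemes of finite type induces an isomorphism of seminormalisations. So the seminormalisations
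of $f(T)$ and $f'(T)$ are isomorphic, by a map which sends $f(t)$ to $f'(t)$.
\end{proof}

\begin{lemma}\label{l_components}
Let $\mathfrak F$ be as in \eqref{t_general}.

There are finitely many $U\to T$, with $T$ a projective variety, such that every irreducible
component of a space $M(n,d,I)$ whose general member belongs to $\mathfrak F$ is the image of
a morphism controlled by one of them.
\end{lemma}
\begin{proof}
Take the log smooth families given by \eqref{p_families} and apply \eqref{p_limit} to each
of them. Let $M$ be one of the components in question. It has a dense open subset $M_0$
which meets no other component of $M(n,d,I)$, and which consists of elements of
$\mathfrak F$ with coefficients in $I$. Every point of $M_0$ is a fibre of one of the
countably many stable families in \eqref{p_families}. All the fibres of such a family belong
to $\Fslc(n,d,I)$ and its base is irreducible, so the base maps into $M$. As countably many
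of these images cover $M_0$, one of them is dense in $M$. The corresponding morphism from
$T$ has image $M$.
\end{proof}

\begin{proof}[Proof of \eqref{t_general}]
Apply \eqref{l_images} to the finitely many disjoint unions of at most $k$ of the morphisms
$U\to T$ given by \eqref{l_components}, repetitions being allowed.
\end{proof}

\begin{proof}[Proof of \eqref{t_main}]
Let $\mathfrak F$ be the union of the sets $\Fslc(n,d,I)$ for $d\leq v$. The normalisations
of its elements have coefficients in $I\cup\{1\}$, so they are log birationally bounded by
\eqref{t_birational}. Thus (2) is the case $k=1$ of \eqref{t_general}.

Let $\mathcal W$ be the set of bases in \eqref{p_families}. For each $d\leq v$, the
constructible set $\Fslc(n,d,I)$ is the union of the sets of fibres of countably many stable
families with bases in $\mathcal W$. These sets are constructible, so finitely many of them
suffice. This is (1).
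\end{proof}

\begin{proof}[Proof of \eqref{c_open}]
Let $(Z,\Sigma)$ be a log smooth compactification of the smooth locus of
$X\setminus\Supp\Delta$. Every form of $(\bar X,\bar\Delta)$ is a form of $(Z,\Sigma)$, so
$K_Z+\Sigma$ is big. Its volume is at most $v$ and $\Sigma$ is reduced. By
\eqref{t_birational} the pairs $(Z,\Sigma)$ are log birationally bounded, and hence so are
the pairs $(\bar X,\bar\Delta)$. Now apply \eqref{t_general}.
\end{proof}

\begin{proof}[Proof of \eqref{t_walls}]
The log canonical models in question are fillings over $W$, so we may apply \eqref{p_limit}
and \eqref{l_images}.
\end{proof}

\section{Examples}

\begin{proof}[Proof of part (1) of \eqref{t_sharp}]
Fix $g\geq24$. Then $M_g$ is of general type \cite{EH87}. Hence so is $M_{g,2}$, and its
group of birational automorphisms is finite. Let $I$ consist of $1/4$ and the numbers
$b=1/2-1/i$, $i\geq5$. Let $M_b$ be the closure of the set of pairs
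\[
(C,\tfrac14p+bq),
\]
where $C$ is a smooth curve of genus $g$ and $p\neq q$. Their volume $d$ is less than
$2g-1$. No element of $I$ is a sum of two or more elements of $I$, so $M_b$ is an
irreducible component of $M(1,d,I)$. As $b\neq1/4$, it is birational to $M_{g,2}$.

Let $P$ be the smooth variety of triples $(C,p,q)$, where $C$ has no automorphisms and $p=q$
is allowed, and let $f_b\colon P\to M_b$ be the natural morphism. Along the image of $P$, the
moduli space with denominator $N$ is a relative Hilbert scheme of points of the universal
curve. In a local coordinate $z$ on $C$, the morphism $f_b$ sends $(p,q)$ to the divisor of
$(z-p)^{N/4}(z-q)^{Nb}$. So at a point where $p=q$, the kernel of the differential of $f_b$
is the line
\[
\tfrac14\,dp+b\,dq=0
\]
in the tangent space to $C\times C$. This line determines $b$.

Suppose that infinitely many of the $M_b$ were isomorphic. As $\Bir(M_{g,2})$ is finite,
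there would be $b\neq b'$ and an isomorphism $M_b\to M_{b'}$ inducing the identity of
$M_{g,2}$. Its composition with $f_b$ would be $f_{b'}$, and the two kernels would coincide,
a contradiction.
\end{proof}

For the second example we need a way to tell components apart. It is supplied by
\eqref{t_equaliser}.

\begin{lemma}\label{l_few}
Fix $n$, $v$, a DCC set $I$ and a smooth quasi-projective scheme $U_0$ of pure dimension
$n$.

There is a constant $c$ such that every irreducible component of a space $M(n,d,I)$,
$d\leq v$, contains at most $c$ pairs whose normalisation is a filling of $U_0$.
\end{lemma}
\begin{proof}
By \eqref{l_components} the component is the image of a morphism $f$ controlled by one of
finitely many $U\to T$. Let $x$ be one of the pairs in question. Both $f$ and the constant
morphism with value $x$ are controlled by $U\sqcup(U_0\times T)$. So $f^{-1}(x)$ belongs to
a fixed finite collection of subsets of $T$, by \eqref{t_equaliser}. For different points
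$x$ of the component these subsets are non-empty and disjoint.
\end{proof}

\begin{proof}[Proof of part (2) of \eqref{t_sharp}]
We construct $2^k$ families of fillings which all have the same stable limit. We begin with
threefolds with reduced boundary.

Let $A_1$ and $A_2$ be curves of genus two. Let $x_1$ be a local coordinate at a Weierstrass
point $o_1\in A_1$ which changes sign under the hyperelliptic involution, and let $x_2$ be a
local coordinate at a point $o_2\in A_2$. For $s^6\neq1$ let $C_s$ be the stable
hyperelliptic curve of genus three
\[
y^2=(z^2-s^2)(z^6-1).
\]
Let $Y_s$ be the quotient of $A_1\times A_2\times C_s$ by the involution which is
hyperelliptic on the first and third factors and trivial on the second. Let $B_s$ be the
reduced image of the two divisors lying over $o_1$ and $o_2$. The quotient map is \'etale in
codimension one, so the pairs $(Y_s,B_s)$ form a stable family. If $s\neq0$ then $Y_s$ has
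canonical singularities and $K_{Y_s}$ is ample.

Along the curve $x_1=x_2=0$, a form of $(Y_s,B_s)$ of even degree $m$ has an expansion
\[
h\cdot\Bigl(\frac{dx_1}{x_1}\wedge\frac{dx_2}{x_2}\wedge\frac{dz}{y}\Bigr)^m,
\qquad
h=\sum_{u\in\mathbb Z_{\geq0}^2}x_1^{u_1}x_2^{u_2}\,y^{\epsilon(u)}h_u(z),
\]
where $\epsilon(u)\in\{0,1\}$ is the parity of $u_1$.

Fix $k$ and put
\[
w_j=\bigl(j+\tfrac32,\,(2k+1-j)^2\bigr),\qquad 0\leq j\leq2k.
\]
Suppose that $s\neq0$. At each of the two points $x_1=x_2=0$, $z=\pm s$, take the monomial
valuation which gives the local coordinates $(x_1,x_2,y)$ the weights $(w_j,\frac12)$. On
invariant functions its value group is $\mathbb Z$, so it is the order along a divisor
$E_j^\pm$ over $Y_s$, and $a(E_j^\pm,Y_s,B_s)=\frac12$.

Choose subsets $J_+$ and $J_-$ of $\{0,\dots,2k\}$ such that every even index belongs to
both and every odd index belongs to exactly one. There are $2^k$ choices. Take a log
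resolution of $(Y_s,B_s)$ on which the divisors $E_j^\pm$, $j\in J_\pm$, appear. Give these
divisors coefficient zero, and give coefficient one to all the other exceptional divisors
and to the strict transform of $B_s$. The resulting pair is of general type, and it has a log
canonical model $(X_s,\Delta_s)$ by the minimal model program and abundance for threefolds
\cite{KMM94}. For general $s$ these models form a stable family, with reduced boundary and
volume at most $(K_{Y_s}+B_s)^3$.

The forms of $(X_s,\Delta_s)$ are the forms of $(Y_s,B_s)$ for which $h$ has order at least
$m/2$ along every $E_j^\pm$, $j\in J_\pm$. Put
\[
e_\pm(u)=\max\Bigl\{0,\ \frac{m-\epsilon(u)}2-\min_{j\in J_\pm}\langle w_j,u\rangle\Bigr\}.
\]
These are integers, and the condition is that
\begin{equation}\tag{$*$}
(z-s)^{e_+(u)}(z+s)^{e_-(u)}\quad\text{divides}\quad h_u,\qquad\text{for all $u$.}
\end{equation}
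We have $e_\pm(u)\leq m/2$, and $e_\pm(u)=0$ unless $u_1,u_2<m$. Suppose that $m\geq4$. The
line bundle $\omega_{A_i}^m$ has no $H^1$. Neither does the twist of $\omega_{C_s}^m$ by
minus the divisor of zeroes of $(z^2-s^2)^{m/2}$, as it has degree $2m>4$. So, by the
K\"unneth formula, we may prescribe the $h_u$ with $u_1,u_2<m$ arbitrarily modulo
$(z^2-s^2)^{m/2}$. This is true for every $s$, including $s=0$. It follows that $(*)$ defines
a subbundle of the bundle of forms of $(Y_s,B_s)$, whose fibre over $s=0$ depends only on the
function $e_++e_-$.

This function does not depend on the choice of $J_\pm$. Indeed, $\langle w_j,u\rangle$ is a
convex function of $j$, so at most one odd index gives a value smaller than all the values
at even indices. Hence one of the two minima over $J_+$ and $J_-$ is the minimum over all
indices, and the other is the minimum over the even indices.

Let $(X_0,\Delta_0)$ be the stable limit of $(X_s,\Delta_s)$ at $s=0$. By \eqref{l_curve},
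$X_0$ is birational to $Y_0$ and, for $m$ sufficiently divisible, the sections of
$m(K_{X_0}+\Delta_0)$ are the forms that satisfy $(*)$ with $s=0$. These forms determine
$X_0$, as the $\Proj$ of the ring they span, and their poles determine $\Delta_0$. Thus all
$2^k$ families have the same limit.

On the other hand, fix a very general $s$. If $j$ is odd and $u=(2(2k+1-j),1)$, then
$\langle w_i,u\rangle$ attains its minimum only at $i=j$. For $m$ large, the sign of
$e_+(u)-e_-(u)$ therefore records which of $J_\pm$ contains $j$. As the conditions $(*)$ are
independent, the $2^k$ pairs $(X_s,\Delta_s)$ have different spaces of forms. So they are
distinct fillings of the smooth locus $U_s$ of $Y_s\setminus B_s$.

To remove the boundary, use \eqref{t_glue} to glue two copies of each family along
$\Delta$. The central fibre is obtained from two copies of $X_0$ by identifying the two
copies of $\Delta_0$, so it is still independent of $J_\pm$. Finally multiply by
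$A_2^{n-3}$. We obtain $2^k$ stable varieties of dimension $n$, which lie in one connected
component of a space $M(n,d,\emptyset)$, where $d$ is bounded independently of $k$. Their
normalisations are distinct fillings of
\[
U_0=(U_s\sqcup U_s)\times A_2^{n-3}.
\]
Two fillings which are isomorphic as pairs differ by a birational automorphism of $U_0$, and
$\Bir(U_0)$ is finite because the components of $U_0$ are of general type. So our varieties
give at least $2^k/|\Bir(U_0)|$ points of the moduli space. By \eqref{l_few}, the connected
component containing them has at least $2^k/(c\,|\Bir(U_0)|)$ irreducible components, where
$c$ does not depend on $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alexeev94}
V.~Alexeev, \emph{Boundedness and $K^2$ for log surfaces}, Internat. J. Math. \textbf{5}
(1994), 779--810.

\bibitem{AL19}
V.~Alexeev and W.~Liu, \emph{On accumulation points of volumes of log surfaces}, Izv. Math.
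\textbf{83} (2019), 657--675.

\bibitem{ABIP23}
K.~Ascher, D.~Bejleri, G.~Inchiostro, and Zs.~Patakfalvi, \emph{Wall crossing for moduli of
stable log pairs}, Ann. of Math. (2) \textbf{198} (2023), 825--866.

\bibitem{BJR26}
F.~Bartsch, A.~Javanpeykar, and E.~Rousseau, \emph{The theorem of Maehara--Severi for maps of
general type}, arXiv:2602.02314.

\bibitem{Birkar21}
C.~Birkar, \emph{Boundedness and volume of generalised pairs}, arXiv:2103.14935.

\bibitem{EH87}
D.~Eisenbud and J.~Harris, \emph{The Kodaira dimension of the moduli space of curves of genus
$\geq23$}, Invent. Math. \textbf{90} (1987), 359--387.

\bibitem{Filipazzi20}
S.~Filipazzi, \emph{Some remarks on the volume of log varieties}, Proc. Edinb. Math. Soc. (2)
\textbf{63} (2020), 314--322.

\bibitem{Fujino18}
O.~Fujino, \emph{Semipositivity theorems for moduli problems}, Ann. of Math. (2)
\textbf{187} (2018), 639--665.

\bibitem{HMX13}
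C.~D. Hacon, J.~M\textsuperscript{c}Kernan, and C.~Xu, \emph{On the birational automorphisms
of varieties of general type}, Ann. of Math. (2) \textbf{177} (2013), 1077--1111.

\bibitem{HMX14}
\bysame, \emph{ACC for log canonical thresholds}, Ann. of Math. (2) \textbf{180} (2014),
523--571.

\bibitem{HMX18}
\bysame, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc.
\textbf{20} (2018), 865--901.

\bibitem{Hassett03}
B.~Hassett, \emph{Moduli spaces of weighted pointed stable curves}, Adv. Math. \textbf{173}
(2003), 316--352.

\bibitem{KMM94}
S.~Keel, K.~Matsuki, and J.~M\textsuperscript{c}Kernan, \emph{Log abundance theorem for
threefolds}, Duke Math. J. \textbf{75} (1994), 99--119; correction, \textbf{122} (2004),
625--630.

\bibitem{Kollar13}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in
Mathematics, vol. 200, Cambridge University Press, 2013.

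\bibitem{Kollar23}
\bysame, \emph{Families of varieties of general type}, Cambridge Tracts in Mathematics, vol.
231, Cambridge University Press, 2023.

\bibitem{KM98}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts
in Mathematics, vol. 134, Cambridge University Press, 1998.

\bibitem{KSB88}
J.~Koll\'ar and N.~I. Shepherd-Barron, \emph{Threefolds and deformations of surface
singularities}, Invent. Math. \textbf{91} (1988), 299--338.

\bibitem{KP17}
S.~J. Kov\'acs and Zs.~Patakfalvi, \emph{Projectivity of the moduli space of stable
log-varieties and subadditivity of log-Kodaira dimension}, J. Amer. Math. Soc. \textbf{30}
(2017), 959--1021.

\bibitem{LMB00}
G.~Laumon and L.~Moret-Bailly, \emph{Champs alg\'ebriques}, Springer, 2000.

\bibitem{Lazarsfeld04}
R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{Maehara83}
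K.~Maehara, \emph{A finiteness property of varieties of general type}, Math. Ann.
\textbf{262} (1983), 101--123.

\bibitem{MZ23}
F.~Meng and Z.~Zhuang, \emph{MMP for locally stable families and wall crossing for moduli of
stable pairs}, arXiv:2311.01319.

\end{thebibliography}

\end{document}
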